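\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathcal F}}
\def\one{{\bf 1}}
\def\Res{\mathop{\rm Res}}
\def\Re{\mathop{\rm Re}}
\def\br#1{\langle #1\rangle}
\def\midasi#1{\medskip\noindent{\underline{\it #1}.}}
\def\prf{\noindent{\underline{\it Proof}}. }
\def\qed{$\square$}
\begin{document}

\begin{center}
{\Large {\bf Interpolation and the quantum\\[1mm] elliptic Painlev\'e equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip8mm

\noindent
{\bf Abstract.}
We write down a quantization of the elliptic Painlev\'e equation and obtain its general solution,
as a power series, from an interpolation problem.
A special value of the solution is a $W(E_8)$-invariant tau function.
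We prove that it is symmetric in the Planck constant and the time step,
and that it solves the bilinear blowup equations proposed for the E-string.
Convergence is proved under a sign condition and a Diophantine condition.

\section{Introduction}\label{sect:intro}

The elliptic Painlev\'e equation stands at the top of Sakai's classification \cite{Sakai}.
Noumi, Tsujimoto and Yamada \cite{NTY} derived a short form of this equation, a Lax pair and
terminating hypergeometric solutions from a single Pad\'e problem.
Such a problem has finitely many nodes, and it produces solutions only for special parameters.

Quantum versions of the $q$-difference Painlev\'e equations have been studied intensively
(e.g.\ \cite{BGM} \cite{Has} \cite{MY}). For $q$-Painlev\'e VI, the quantum equation is
Shakirov's equation \cite{Sha}, and it is solved by the affine Laumon partition function \cite{AHK}.
At the elliptic level, the action of the affine Weyl group by operators is available from the work of Rains
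on noncommutative surfaces \cite{Rains}. To our knowledge, no solution with generic parameters has been
constructed. Physics predicts that the relevant functions are the refined partition functions of the
E-string.\footnote{These are given by gauge theory integrals in \cite{KKLPV}.
The stationary limit, in the presence of a defect, is studied in \cite{CHKSW}. It leads to the van Diejen operator,
whose relation to the elliptic Painlev\'e Lax equation is the subject of \cite{NRY}.
Bilinear relations for the E-string are compared with the elliptic Painlev\'e equation in \cite{KW}.}
In particular, Gu, Haghighat, Klemm, Sun and Wang \cite{GHKSW} proposed an overdetermined system of
bilinear equations for the E-string, and tested it at low orders.

In this paper we solve the quantum equation by an interpolation problem with infinitely many nodes.
Its solution $\psi$ is given by the explicit formula (\ref{eq:explicit}). It depends on
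eight free parameters, the Planck constant $h$ and the time step $\delta$. We prove the following.
\begin{itemize}
\item The function $\psi$ is covariant under the whole affine Weyl group $W(E_8^{(1)})$, and it conjugates the quantum
dynamics to a free motion (Theorem \ref{thm:lin}). In the Heisenberg picture this dynamics is
eq.(\ref{eq:heis}), which at $h=0$ is the equation of \cite{NTY}.
\item A special value $Z$ of $\psi$ is invariant under $W(E_8)$, is symmetric in $h$ and $\delta$, and satisfies the
equations (\ref{eq:van}), (\ref{eq:unity}) of \cite{GHKSW} to all orders. It is their only solution with the given first
coefficient (Theorem \ref{thm:tau} and Lemma \ref{lem:unique}).
\item For almost all $h,\delta$ with $\Re h\cdot\Re\delta<0$, the series $Z$ is an entire function (Theorem \ref{thm:conv}).
\end{itemize}
The proofs use only elementary facts on theta functions and on the root system $E_8$.
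We do not prove that $Z$ equals the integrals of \cite{KKLPV}. By our uniqueness result, this is reduced to checking
the Weyl invariance and the bilinear equations for those integrals.

The plan is the following.
Section \ref{sect:prob} states and solves the interpolation problem, and
section \ref{sect:cont} gives two contiguity relations for its solution.
The first relation leads to the quantum Painlev\'e equation in section \ref{sect:painl}.
The second leads to the bilinear equations in section \ref{sect:tau}.
Section \ref{sect:conv} deals with convergence.
Appendix A compares the classical limit with \cite{NTY}.

\section{The interpolation problem}\label{sect:prob}

Here we define the series $\psi$ on which everything else depends.

\midasi{Notations}
Fix $p$ with $0<|p|<1$, and put $\Lambda=2\pi i\Z+(\log p)\Z$. We use the odd theta function
\begin{equation}\label{eq:theta}
[x]=\br{x}\prod_{n=1}^\infty\frac{(1-p^ne^x)(1-p^ne^{-x})}{(1-p^n)^2},\qquad \br{x}=e^{x/2}-e^{-x/2}.
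\end{equation}
It has simple zeros on $\Lambda$, its derivative at $0$ is $1$, and
\begin{equation}\label{eq:quasi}
[x+\lambda]=\varepsilon(\lambda)\,e^{\eta(\lambda)(x+\lambda/2)}[x]\qquad(\lambda\in\Lambda).
\end{equation}
Here $\eta(2\pi i a+b\log p)=-b$, and $\varepsilon(\lambda)$ is $1$ for $\lambda\in2\Lambda$ and $-1$ otherwise.
For $\omega\in\frac12\Lambda$ we put
\begin{equation}
\eta_\omega=\eta(2\omega),\qquad s_\omega(z)=e^{-\eta_\omega(2z+\omega)/4}[z+\omega].
\end{equation}
By eq.(\ref{eq:quasi}), $s_\omega$ is odd for $\omega\in\Lambda$ and even otherwise. For $\lambda\in\Lambda$,
the ratio $s_{\omega+\lambda}/s_\omega$ is a fourth root of unity.

\midasi{Parameters}
Let $h,\delta\in\C$ be such that $h$, $\delta$ and $\delta-h$ have infinite order in $\C/\Lambda$.
Let $m=(m_1,\ldots,m_8)\in\C^8$. We write $e_1,\ldots,e_8$ for the standard basis, $(\ ,\ )$ for the standard
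bilinear form, and $\one=e_1+\cdots+e_8$. We put
\begin{equation}
\begin{array}l
\displaystyle c=c(m)=\frac14\Big(\delta-\sum_{i=1}^8m_i\Big),\qquad [x]_k=\prod_{l=0}^{k-1}[x+lh],\\[3mm]
\displaystyle P(x)=\prod_{i=1}^8[x+m_i],\qquad P_k(x)=\prod_{l=0}^{k-1}P\big(x+(l+\tfrac12)h\big).
\end{array}
\end{equation}
The group $W(D_8)$ acts on $m$ by permutations and even numbers of sign changes.
Let $W$ be the group generated by $W(D_8)$ and the affine reflection
\begin{equation}
r: m\mapsto m+c(m)\one .
\end{equation}
Note that $c(rm)=-c(m)$ and
\begin{equation}\label{eq:norm}
(rm,rm)-(m,m)=2\delta\, c(m).
\end{equation}
In the coordinates $M=m-\delta e_1$, the map $r$ is the linear reflection in the root $\frac12\one$.
Together with the group $W(D_7)$ acting on $M_2,\ldots,M_8$, it generates the finite Weyl group $W(E_8)$.
The exchange of $m_1$ and $m_2$ is the reflection in the hyperplane $M_2-M_1=\delta$. Hence $W=W(E_8^{(1)})$.

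\midasi{The problem}
For $j\geq1$ and $\omega\in\frac12\Lambda$, define
\begin{equation}\label{eq:rho}
\rho_j(\omega;m)=\frac{(-1)^{j-1}}{2[h]_j[h]_{j-1}}\,e^{2j\eta_\omega(c-\omega)}P_j(\omega-\tfrac{jh}2).
\end{equation}
Equivalently,
\begin{equation}\label{eq:rho2}
\rho_j(\omega;m)=\frac{(-1)^{j-1}}{2[h]_j[h]_{j-1}}\,e^{j\eta_\omega\delta/2}
\prod_{i=1}^8\prod_{l=0}^{j-1}s_\omega\big(m_i+(l-\tfrac{j-1}2)h\big).
\end{equation}
We say that a meromorphic function $\varphi$ is {\it of type $k$} if
$\varphi(x+\lambda)=e^{k\delta\eta(\lambda)}\varphi(x)$ for all $\lambda\in\Lambda$.
We look for a formal series
\begin{equation}
\psi(x)=\psi(x;m)=\sum_{k\geq0}Q^k\psi_k(x;m),\qquad\psi_0=1,
\end{equation}
with the following properties.

\noindent$\bullet$ The coefficient $\psi_k$ is of type $k$. Its poles are simple and lie among the points
$\omega-\frac{jh}2$ $(\omega\in\frac12\Lambda,\ j\geq1)$.

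\noindent$\bullet$ The residue at each of these points is prescribed by the value at the opposite point:
\begin{equation}\label{eq:interp}
\Res_{x=\omega-jh/2}\psi(x)=Q^j\rho_j(\omega;m)\,\psi(\omega+\tfrac{jh}2).
\end{equation}

\begin{prop}\label{prop:psi}
The problem has a unique solution. It is entire in $m$ and invariant under $W(D_8)$. For $k\geq1$ it is given by
\begin{equation}\label{eq:explicit}
\psi_k(x)=\sum_{s=1}^k\ \sum_{\substack{j_1+\cdots+j_s=k\\ j_i\geq1}}\ \sum_{\omega_1,\ldots,\omega_s}\
\prod_{i=1}^s\rho_{j_i}(\omega_i;m)\,K_{k_i}\big(x_{i-1}-\omega_i+\tfrac{j_ih}2\big),
\end{equation}
where each $\omega_i$ runs over representatives of $\frac12\Lambda/\Lambda$, and
\[
K_k(z)=\frac{[z+k\delta]}{[z][k\delta]},\qquad k_i=j_i+\cdots+j_s,\qquad x_0=x,\qquad x_i=\omega_i+\tfrac{j_ih}2 .
\]
\end{prop}

\prf
For $k\geq1$, the function $K_k$ is of type $k$ and has one simple pole modulo $\Lambda$, with residue $1$ at $z=0$.
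An entire function of type $k$ is zero. Indeed, its quotient by $K_k$ is an elliptic function with at most one simple pole,
and this quotient vanishes at $0$.

By eq.(\ref{eq:rho2}) we have $\rho_j(\omega+\lambda)=e^{j\delta\eta(\lambda)}\rho_j(\omega)$.
So it suffices to impose eq.(\ref{eq:interp}) for $\omega$ modulo $\Lambda$.
Since $h$ has infinite order, the points $\omega\pm\frac{jh}2$ are all distinct.
The problem is therefore equivalent to the recursion
\begin{equation}\label{eq:rec}
\psi_k(x)=\sum_{\omega}\sum_{j=1}^k\rho_j(\omega;m)\,K_k\big(x-\omega+\tfrac{jh}2\big)\,\psi_{k-j}\big(\omega+\tfrac{jh}2\big),
\end{equation}
whose iteration is eq.(\ref{eq:explicit}).
Each $s_\omega$ is even or odd, so the expression (\ref{eq:rho2}) is invariant under $W(D_8)$. Hence so is $\psi$. \qed

\midasi{Remark on the form of the problem}
Conditions which tie the behaviour of a function at two reflected points are used for Baker--Akhiezer functions
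in \cite{Cha}, and eq.(\ref{eq:rec}) resembles Zamolodchikov's recursion \cite{Zam}.
The denominators $[k\delta]$ are those of Arnold's linearization of a neighbourhood of an elliptic curve \cite{Arn}.

\section{Contiguity relations}\label{sect:cont}

We derive two relations, one changing $m$ by the reflection $r$ and one changing $\delta$ to $\delta-h$.
In each case we check that the right hand side solves the interpolation problem.

\midasi{The reflection $r$}
With $y=x+c$, put\footnote{Up to a gauge transformation by elliptic gamma functions, the $G_k$ are the coefficients of
the formal Fourier transform of \cite{Rains}. The corresponding integral operator appears in \cite{SW},
and its Coxeter relations in \cite{DS}. We use no result of these papers.}
\begin{equation}\label{eq:G}
G_k(x)=G_k(x;m)=\frac{[2c]_k\,P_k(y)}{[h]_k\,[2x+h]_k\,[2y+kh]_k}\qquad(k\geq0).
\end{equation}

\begin{prop}\label{prop:fourier}
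We have
\begin{equation}\label{eq:fourier}
\psi(x;rm)=\sum_{k\geq0}Q^kG_k(x;m)\,\psi(x+c+kh;m).
\end{equation}
\end{prop}

\prf
The coefficients of both sides are meromorphic in $(x,m)$, so we may assume $2c\notin h\Z+\Lambda$.
Let $\psi'$ be the right hand side. Its constant term is $1$.

By eq.(\ref{eq:quasi}), the shift $x\mapsto x+\lambda$ multiplies $G_k$ by the exponential of $\eta(\lambda)$ times
\[
k\sum_im_i+8kc+4k^2h-k(k+1)h-4kc-k(3k-1)h=k\delta .
\]
Hence $G_k$ is of type $k$, and the coefficient of $Q^n$ in $\psi'$ is of type $n$.

The possible poles of $\psi'$ are simple, and they are of two kinds.

\noindent$\bullet$ {\it The points $y=\omega-\frac{nh}2$, $n\geq1$}.
Here $\psi(y+kh)$ can have a pole only for $0\leq k<n/2$, and $G_k$ only for $n/2<k\leq n$.
We pair the index $k<n/2$ with $n-k=k+j$, where $j=n-2k$.
At this point $y+kh=\omega-\frac{jh}2$ and $y+(k+j)h=\omega+\frac{jh}2$.
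By eq.(\ref{eq:interp}), the sum of the two residues is
\[
Q^{k+j}\big(\rho_j(\omega;m)\,G_k+\Res G_{k+j}\big)\,\psi(\omega+\tfrac{jh}2).
\]
This vanishes by eq.(\ref{eq:resa}) of Lemma \ref{lem:res} below.

\noindent$\bullet$ {\it The points $x=\omega-\frac{jh}2$, $j\geq1$}.
Here only the $G_{k+j}$ with $k\geq0$ have poles. By eq.(\ref{eq:resb}), the residue of $\psi'$ is
\[
\rho_j(\omega;rm)\sum_{k\geq0}Q^{k+j}G_k(\omega+\tfrac{jh}2)\,\psi(\omega+\tfrac{jh}2+c+kh)
=Q^j\rho_j(\omega;rm)\,\psi'(\omega+\tfrac{jh}2).
\]

Thus $\psi'$ solves the problem for $rm$, and Proposition \ref{prop:psi} gives the result. \qed

\begin{lemma}\label{lem:res}
Let $2c\notin h\Z+\Lambda$, $\omega\in\frac12\Lambda$, $j\geq1$ and $k\geq0$. Put $x_*=\omega-c-(k+\frac j2)h$. Then
\begin{align}
\Res_{x=x_*}G_{k+j}(x)&=-\rho_j(\omega;m)\,G_k(x_*),\label{eq:resa}\\
\Res_{x=\omega-jh/2}G_{k+j}(x)&=\rho_j(\omega;rm)\,G_k(\omega+\tfrac{jh}2).\label{eq:resb}
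\end{align}
\end{lemma}

\prf
From eq.(\ref{eq:G}),
\[
\frac{G_{k+j}(x)}{G_k(x)}=P_j(y+kh)\cdot
\frac{[2c+kh]_j\,[2y+kh]_k}{[h+kh]_j\,[2x+h+kh]_j\,[2y+(k+j)h]_{k+j}}.
\]
At $x=x_*$, the three factors of the fraction which contain $x$ are products of terms $[2\omega+z]$.
In the numerator $z=-ih$ $(j<i\leq k+j)$. In the denominator $z=-2c-ih$ $(k\leq i<k+j)$ and $z=ih$ $(-k\leq i<j)$.
To take the residue, we replace the term with $z=0$ by its derivative in $x$.

Now apply eq.(\ref{eq:quasi}) with $\lambda=2\omega$ to each term. The denominator has $2j$ more terms than the numerator.
The sum of the $z$ in the numerator minus their sum in the denominator is $2jc$.
So the residue of the fraction is $e^{2j\eta_\omega(c-\omega)}$ times its value for $\omega=0$.
That value is $(-1)^j/(2[h]_j[h]_{j-1})$, which proves eq.(\ref{eq:resa}).

Similarly,
\[
\frac{G_{k+j}(x)}{G_k(x+jh)}=P_j(y)\cdot
\frac{[2c+kh]_j\,[2x+(2j+1)h]_k}{[h+kh]_j\,[2x+h]_{k+j}\,[2y+(k+j)h]_j}.
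\]
At $x=\omega-\frac{jh}2$ we have $z=ih$ $(j<i\leq k+j)$ in the numerator, and
$z=ih$ $(-j<i\leq k)$ and $z=2c+ih$ $(k\leq i<k+j)$ in the denominator.
The excess is again $2j$, the difference of the sums is $-2jc$, and the value for $\omega=0$ is $(-1)^{j-1}/(2[h]_j[h]_{j-1})$.
Since $r$ replaces $c$ by $-c$ and $P_j(x)$ by $P_j(x+c)$, this is eq.(\ref{eq:resb}). \qed

\medskip
In \cite[Lemma 6]{NTY}, tau functions arise as values of the interpolating functions at singular points.
Following this, we define
\begin{equation}\label{eq:Z}
Z(M;h,\delta)=\sum_{k\geq0}Q^kZ_k(M;h,\delta)=\psi\big(-m_1-\tfrac h2;\,m\big),\qquad m=M+\delta e_1 .
\end{equation}

\begin{coro}\label{cor:Z}
Each $Z_k$ is entire in $M$ and invariant under $W(E_8)$. We have
\begin{equation}\label{eq:Zi}
\psi\big(-m_i-\tfrac h2;\,m\big)=Z(m-\delta e_i;h,\delta)\qquad(1\leq i\leq8),
\end{equation}
\begin{equation}\label{eq:Z1}
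Z_1(M;h,\delta)=\frac{\Theta(M)}{[h][\delta]},\qquad\Theta(M)=\frac12\sum_\omega\prod_{i=1}^8s_\omega(M_i).
\end{equation}
\end{coro}

\prf
For $x=-m_1-\frac h2$, the only denominator in eq.(\ref{eq:explicit}) which depends on $m$ is
$[x-\omega_1+\frac{j_1h}2]=-[\omega_1+m_1-\frac{j_1-1}2h]$. It is a factor of $\rho_{j_1}(\omega_1;m)$.
Hence $Z_k$ is entire.

The invariance under $W(D_7)$ follows from Proposition \ref{prop:psi}.
Next, put $x+c=-m_1-\frac h2$ in eq.(\ref{eq:fourier}), with $m$ generic. Then $G_k=0$ for all $k\geq1$, and
$x=-(rm)_1-\frac h2$. So $Z$ is invariant under $r$, and hence under $W(E_8)$.

Eq.(\ref{eq:Zi}) follows by permuting the $m_i$. Eq.(\ref{eq:Z1}) follows from eqs.(\ref{eq:rho2}) and (\ref{eq:explicit}). \qed

\medskip
By Jacobi's triple product identity, $\Theta$ is the theta function of the $E_8$ lattice, up to a factor depending only on $p$.

\midasi{The shift of $\delta$}
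We now show the dependence on $h,\delta$ explicitly. Define $Y_l(M;h,\delta)$ recursively by $Y_0=1$ and
\begin{equation}\label{eq:Y}
\sum_{k+l=n}[kh+l\delta]\,Z_k(M;h,\delta-h)\,Y_l(M;h,\delta)=0\qquad(n\geq1).
\end{equation}
The $Y_l$ are entire in $M$ and invariant under $W(E_8)$.

\begin{prop}\label{prop:shift}
Put $a=m_1-\frac h2$. Then\footnote{Blowup formulae go back to \cite{NY}. Versions with a defect, for Painlev\'e VI,
are used in \cite{JN}.}
\begin{equation}\label{eq:shift}
\begin{array}l
[x+a]\,\psi_n(x;m;h,\delta)\\[2mm]
\displaystyle\quad=\sum_{k+l=n}[x+a+kh+l\delta]\,\psi_k(x;m-he_1;h,\delta-h)\,Y_l(m-\delta e_1;h,\delta).
\end{array}
\end{equation}
\end{prop}

\prf
We may take $m$ generic. Let $H_n(x)$ be the right hand side, and put $H=\sum_nQ^nH_n$.
The quotient $H_n(x)/[x+a]$ is of type $n$, because $(kh+l\delta)+k(\delta-h)=n\delta$.

By eq.(\ref{eq:Z}), the value of $\psi_k(x;m-he_1;h,\delta-h)$ at $x=-a$ is $Z_k(m-\delta e_1;h,\delta-h)$.
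So eq.(\ref{eq:Y}) says that $H_n(-a)=0$. Hence the division by $[x+a]$ creates no pole.

Let $\tilde\rho_j$ be the coefficient (\ref{eq:rho}) for the parameters $(m-he_1,\delta-h)$, and put $x_\pm=\omega\pm\frac{jh}2$.
Since $x_-+kh=x_++(k-j)h$, eq.(\ref{eq:interp}) gives
\[
\Res_{x=x_-}H(x)=Q^j\tilde\rho_j\,H(x_+).
\]
The parameters $(m-he_1,\delta-h)$ and $(m,\delta)$ have the same $c$. The ratio of the two products $P_j$ telescopes, and we get
$\rho_j=\tilde\rho_j\,[x_++a]/[x_-+a]$.
Therefore $H(x)/[x+a]$ solves the problem for $(m,\delta)$. \qed

\section{Quantum elliptic Painlev\'e equation}\label{sect:painl}

We first give the equation in the Schr\"odinger picture and solve it. We then pass to the Heisenberg picture.

\midasi{Operators}
Let ${\mathcal A}$ be the algebra of formal series $\sum_{k\geq0}a_k(x)V^k$ with meromorphic coefficients, where
\begin{equation}
V\,a(x)=a(x+h)\,V.
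\end{equation}
A series with $a_0\neq0$ is invertible. We also use the shifts $S^b$ $(b\in\C)$, which commute with $V$ and satisfy
$S^b\,a(x)=a(x+b)\,S^b$. These operators act on power series in $Q$ with meromorphic coefficients, by $V=QS^h$. Put
\begin{equation}
\F(m)=\sum_{k\geq0}G_k(x;m)V^kS^{c(m)},\qquad\Omega(m)=\sum_{k\geq0}\psi_k(x;m)V^k .
\end{equation}
Define $U_r(m)=\F(m)$, and $U_w(m)=1$ for $w\in W(D_8)$. Extend this to words in these generators by
$U_{ww'}(m)=U_w(w'm)U_{w'}(m)$.

The element $-1$ belongs to $W(D_8)$, and the square of the map $m\mapsto m'=r(-m)$ is the translation
$m\mapsto m+\frac\delta2\one$. This is the direction chosen in \cite{NTY}. We call
\begin{equation}\label{eq:schr}
\Phi\big(x;m+\tfrac\delta2\one\big)=\F(-m')\,\F(-m)\,\Phi(x;m)
\end{equation}
the {\it quantum elliptic Painlev\'e equation}.

\begin{thm}\label{thm:lin}
For every word $w$ we have
\begin{equation}\label{eq:lin}
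U_w(m)=\Omega(wm)\,S^{\,b}\,\Omega(m)^{-1},\qquad b=\frac{(wm,wm)-(m,m)}{2\delta}.
\end{equation}
In particular $U_w(m)$ depends only on the element $w\in W$, and $\psi(x;wm)=U_w(m)\psi(x;m)$.
The solutions of eq.(\ref{eq:schr}) are exactly the series
\begin{equation}
\Phi(x;m)=\Omega(m)\,\chi\Big(x+\frac{(m,m)}{2\delta};\,m\Big),
\end{equation}
where $\chi(x;m)$ is an arbitrary series in $Q$ with $\chi(x;m+\frac\delta2\one)=\chi(x;m)$.
\end{thm}

\prf
Comparing coefficients, eq.(\ref{eq:fourier}) is equivalent to $\F(m)\Omega(m)=\Omega(rm)S^{c(m)}$.
By eq.(\ref{eq:norm}), this is eq.(\ref{eq:lin}) for $w=r$. For $w\in W(D_8)$, eq.(\ref{eq:lin}) is the
invariance in Proposition \ref{prop:psi}. The general case follows by composition.
The other assertions follow because $\psi=\Omega\cdot1$ and $\Omega$ is invertible. \qed

\medskip
Eq.(\ref{eq:schr}) alone singles out $\psi$, once the poles are not allowed to move.

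\begin{prop}
Let $\Phi=1+\sum_{k\geq1}Q^k\Phi_k$ solve eq.(\ref{eq:schr}). Suppose that each $\Phi_k$ is meromorphic in $(x,m)$ and of type $k$ in $x$,
and that its poles lie in $\Sigma_k\times\C^8$ for a discrete set $\Sigma_k\subset\C$. Then $\Phi=\psi$.
\end{prop}

\prf
Suppose not, and let $d$ be the first nonzero coefficient of $\Phi-\psi$. Then
\[
d\big(x;m+\tfrac\delta2\one\big)=d\Big(x+\delta+\frac12\sum_im_i;\,m\Big).
\]
The polar components of the left side are of the form $x={\rm const}$, and those of the right side are of the form
$x+\frac12\sum_im_i={\rm const}$. So $d$ has no poles. Being of type $k$ for some $k\geq1$, it is zero, a contradiction. \qed

\midasi{Heisenberg picture}
Let $m^{(0)}$ be generic. Put
\[
m^{(n+1)}=r(-m^{(n)}),\qquad U_0=1,\qquad U_{n+1}=\F(-m^{(n)})\,U_n .
\]
For a meromorphic function $u$ we write $u(x_n)=U_n^{-1}u(x)U_n\in{\mathcal A}$.
The unknowns are $f_n=\wp(x_n)$, where $\wp$ is the Weierstrass function of $\Lambda$. We also put
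\begin{equation}
F(f,z)=\big(f-\wp(z)\big)\,[z]^2 ,
\end{equation}
with the operator $f$ standing on the left.

\begin{thm}\label{thm:heis}
Let $P$ and $c=c(m^{(n)})$ refer to the parameters $m^{(n)}$, and put $\bar c=\frac\delta2-c$. Then, for $n\geq1$,
\begin{equation}\label{eq:heis}
\begin{array}l
F(f_{n+1},x_n+\bar c)^{-1}\,F(f_{n+1},x_n-\bar c)\\[2mm]
\displaystyle\qquad=\frac{P(-x_n-\frac h2)}{P(x_n+\frac h2)}\;F(f_{n-1},x_n+c)^{-1}\,F(f_{n-1},x_n-c).
\end{array}
\end{equation}
\end{thm}

\prf
Put $y_k=x+c+kh$ and
\[
w(x;m)=\frac{P(x+\frac h2)}{[2x][2x+h]} .
\]
From eq.(\ref{eq:G}), with $G_{-1}=0$, we have for all $k\geq0$
\[
[y_k-c+x][y_k-c-x]\,G_k=[y_{k-1}+c+x][y_{k-1}+c-x]\,w(y_{k-1};m)\,G_{k-1}.
\]
Recall that $[z+x][z-x]=[x]^2F(\wp(x),z)$. Divide by $[x]^2$, multiply on the right by $V^kS^c$, and sum over $k$.
In terms of $g=\F(m)^{-1}\wp(x)\F(m)$, the result is
\begin{equation}\label{eq:g}
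F(g,x-c)=F(g,x+c)\,w(x;m)\,V .
\end{equation}
The constant term of $g$ is $\wp(x-c)$. So $F(g,x+c)$ is invertible whenever $2c\notin\Lambda$.

By eq.(\ref{eq:lin}) we have $\F(m^{(n)})\F(-m^{(n-1)})=1$. Thus $U_{n-1}=\F(m^{(n)})U_n$, while $U_{n+1}=\F(-m^{(n)})U_n$.
Apply eq.(\ref{eq:g}) with $m=m^{(n)}$ and with $m=-m^{(n)}$, and conjugate by $U_n$. The two operators $g$ become $f_{n-1}$ and $f_{n+1}$.
It remains to note that $c(-m)=\frac\delta2-c(m)$ and
\[
w(x;-m)=\frac{P(-x-\frac h2)}{P(x+\frac h2)}\,w(x;m).\qquad\square
\]

\midasi{Remark on the solution of eq.(\ref{eq:heis})}
For $h=0$ the variables commute, and two consecutive cases of eq.(\ref{eq:heis}) are the two equations of
\cite[Theorem 1]{NTY} (see Appendix A). For $h\neq0$, Theorem \ref{thm:lin} gives
\begin{equation}
\Omega(m^{(0)})^{-1}f_n\,\Omega(m^{(0)})=S^{-b_n}\,\Omega(m^{(n)})^{-1}\wp(x)\,\Omega(m^{(n)})\,S^{\,b_n},
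\end{equation}
where $2\delta b_n=(m^{(n)},m^{(n)})-(m^{(0)},m^{(0)})$.
So, after a change of the initial variables, $f_n$ is the explicit series $\Omega^{-1}\wp\,\Omega$ evaluated at $(x-b_n,V;m^{(n)})$.
The operators $x$ and $V$ are the two constants of integration.

\section{Bilinear equations}\label{sect:tau}

The interpolation problem treats $h$ and $\delta$ quite differently. We now show that the function $Z$ does not.

\begin{thm}\label{thm:tau}
We have $Z(M;h,\delta)=Z(M;\delta,h)$. For all $n\geq1$,
\begin{equation}\label{eq:van}
\sum_{k+l=n}[kh+l\delta]\,Z_k(M;h,\delta-h)\,Z_l(M;h-\delta,\delta)=0 .
\end{equation}
For every root $\alpha$ of $E_8$, with $t=(M,\alpha)+h+\delta$,
\begin{equation}\label{eq:unity}
\sum_{k+l=n}[t-kh-l\delta]\,Z_k(M+h\alpha;h,\delta-h)\,Z_l(M+\delta\alpha;h-\delta,\delta)=[t]\,Z_n(M;h,\delta).
\end{equation}
\end{thm}

\prf
Consider the following system for three series $A,B,C$ in $Q$ with constant term $1$, where $\alpha$ runs over all roots:
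\begin{equation}\label{eq:sys}
\begin{array}l
\displaystyle\sum_{k+l=n}[kh+l\delta]\,A_k(M)\,B_l(M)=0,\\[4mm]
\displaystyle\sum_{k+l=n}[t-kh-l\delta]\,A_k(M+h\alpha)\,B_l(M+\delta\alpha)=[t]\,C_n(M).
\end{array}
\end{equation}
We claim that it is solved by
\begin{equation}\label{eq:sol1}
(A,B,C)=\big(Z(h,\delta-h),\ Y(h,\delta),\ Z(h,\delta)\big).
\end{equation}
The first equation is eq.(\ref{eq:Y}). For the second, put $x=-m_2-\frac h2$ in eq.(\ref{eq:shift}), and let
$M=m-\delta e_2$ and $\alpha=e_2-e_1$. Then $x+a=-t$ and $m-\delta e_1=M+\delta\alpha$.
By eq.(\ref{eq:Zi}), the two values of $\psi$ are $Z(M;h,\delta)$ and $Z(M+h\alpha;h,\delta-h)$.
This proves the second equation for one root. The $W(E_8)$-invariance gives it for all roots.

The system (\ref{eq:sys}) is unchanged if we exchange $h$ with $\delta$ and $A$ with $B$. Hence
\begin{equation}\label{eq:sol2}
(A,B,C)=\big(Y(\delta,h),\ Z(\delta,h-\delta),\ Z(\delta,h)\big)
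\end{equation}
is also a solution. By eqs.(\ref{eq:Z1}) and (\ref{eq:Y}), both solutions have $A_1=\Theta/([h][\delta-h])$.

Let ${\mathcal R}$ be the ring of formal Laurent series in $p^{1/8}$ whose coefficients are $W(E_8)$-invariant finite sums of
exponentials $e^{(\nu,M)}$, $\nu\in\Q^8$. Fix $h,\delta$ with $e^h,e^\delta$ algebraically independent over $\Q$.
After the cancellation in the proof of Corollary \ref{cor:Z}, no denominator in $Z_k$ depends on $M$.
So each $Z_k$ and each $Y_l$ has an expansion in ${\mathcal R}$, which converges for small $p$.
By Lemma \ref{lem:unique} below, the solutions (\ref{eq:sol1}) and (\ref{eq:sol2}) coincide.
All coefficients are meromorphic in $(\log p,h,\delta,M)$, so they coincide for all parameters. Thus
\[
Z(h,\delta)=Z(\delta,h),\qquad Y(h,\delta)=Z(\delta,h-\delta)=Z(h-\delta,\delta),
\]
and the system (\ref{eq:sys}) becomes eqs.(\ref{eq:van}), (\ref{eq:unity}). \qed

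\begin{lemma}\label{lem:unique}
Let $e^h,e^\delta$ be algebraically independent over $\Q$.
A solution of the system (\ref{eq:sys}) with coefficients in ${\mathcal R}$ is determined by $A_1$.
\end{lemma}

\prf
The equations for $n=1$ determine $B_1$ and $C_1$. Suppose that two solutions first differ at an order $n\geq2$.
By the first equation, the differences of their $A_n$ and $B_n$ are $[n\delta]\varphi$ and $-[nh]\varphi$ for some $\varphi\in{\mathcal R}$.
By the second equation, the difference of their $C_n$ is
\begin{equation}\label{eq:D}
D_\alpha\varphi=\frac{[n\delta][t-nh]}{[t]}\,\varphi(M+h\alpha)-\frac{[nh][t-n\delta]}{[t]}\,\varphi(M+\delta\alpha).
\end{equation}
Hence $\varphi\neq0$, and $D_\alpha\varphi$ does not depend on the root $\alpha$. We show that this is impossible.

Write $D_\alpha=D_\alpha^{(0)}+pD_\alpha^{(1)}+\cdots$, where $D^{(0)}_\alpha$ is obtained by replacing $[\ ]$ with $\br{\ }$.
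A direct computation from eq.(\ref{eq:theta}) gives $D^{(0)}_\alpha1=\br{n\delta-nh}$.
It also shows that $D^{(1)}_\alpha1$ is a linear combination of $e^t$, $1$, $e^{-t}$, in which the coefficient of $e^t$ is
\begin{equation}\label{eq:source}
\br{nh}\br{n\delta}\big(e^{-nh}-e^{-n\delta}\big)\neq0 .
\end{equation}
Write $\varphi=\sum_{s\geq s_0}p^s\varphi_s$ with $\varphi_{s_0}\neq0$. If $\varphi_{s_0}$ and $\varphi_{s_0+1}$ were both constant,
the coefficient of $p^{s_0+1}$ in $D_\alpha\varphi$ would depend on $\alpha$, by eq.(\ref{eq:source}).
So the least $s$ for which $\varphi_s$ is not constant satisfies $s\leq s_0+1$.
The coefficient of $p^s$ in $D_\alpha\varphi$ is then $D^{(0)}_\alpha\varphi_s$ plus a linear combination of $1$ and $e^{\pm(\alpha,M)}$.

Order $\Q^8$ by the inner product with a generic dominant vector. Let $e^{(\nu,M)}$ be the highest term of $\varphi_s$,
and scale its coefficient to $1$. By the Weyl invariance, $\nu$ is dominant and nonzero.
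Expand $1/\br{t}$ in decreasing exponentials. For a positive root $\alpha\neq\nu$, the coefficient of $p^se^{(\nu,M)}$ in
$D_{\pm\alpha}\varphi$ is $\gamma(\pm\sigma_\alpha)$, where
\[
\gamma(\sigma)=\br{n\delta}e^{\sigma h}-\br{nh}e^{\sigma\delta},\qquad\sigma_\alpha=(\nu,\alpha)-\tfrac n2 .
\]
All these numbers must be equal.

The equation $\gamma(\sigma)=\gamma(-\sigma)$ reads $\br{n\delta}\br{2\sigma h}=\br{nh}\br{2\sigma\delta}$.
For rational $\sigma$ it forces $\sigma\in\{0,\pm\frac n2\}$. Moreover $\gamma(0)\neq\gamma(\pm\frac n2)$.
So either $(\nu,\alpha)=\frac n2$ for all positive roots $\alpha\neq\nu$, or $(\nu,\alpha)\in\{0,n\}$ for all of them.
The first case is absurd, as one sees from three such roots of the form $\alpha,\beta,\alpha+\beta$.

Consider the second case, and let $\theta$ be the highest root. Every simple root occurs in $\theta$ with coefficient at least $2$.
If $\nu$ is not a root, then $(\nu,\theta)\leq n$ forces $\nu$ to be orthogonal to all simple roots, so $\nu=0$.
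If $\nu$ is a root, then $\nu=\theta$. Some positive root has $(\theta,\alpha)=1$, so $n=1$.
Both conclusions are false. \qed

\medskip
The symmetry determines the denominators of $Z_k$. They are the ones assumed in the modular ansatz of \cite{GHKK}.

\begin{coro}
The function $Z_k(M;h,\delta)\prod_{l=1}^k[lh][l\delta]$ is entire in $(M,h,\delta)$.
\end{coro}

\prf
In eq.(\ref{eq:explicit}) we have $k=k_1>k_2>\cdots>k_s\geq1$. Hence $Z_k\prod_{l=1}^k[l\delta]$ has poles only along
hyperplanes on which $h$ is constant. By symmetry, $Z_k\prod_{l=1}^k[lh]$ has poles only along hyperplanes on which $\delta$ is constant.
The function in the statement therefore has no polar component. \qed

\section{Convergence}\label{sect:conv}

So far $Q$ has been a formal variable. We now estimate the coefficients.

\begin{thm}\label{thm:conv}
Assume $\Re h\cdot\Re\delta<0$. Assume also that, for some $N$ and all $n\geq1$, the distances from $nh$ and $n\delta$
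to $\Lambda$ are at least $(n+1)^{-N}$. Then $Z$ is an entire function of $(M,Q)$.
The series $\psi(x;m)$ is an entire function of $(m,Q)$ for each $x$ such that the distances from $2x+nh$ to $\Lambda$
obey a bound of the same kind.
\end{thm}

The distance conditions hold for almost all $h$, $\delta$ and $x$.

\medskip
\prf
Put $\ell=-\log|p|$ and $\|z\|=|[z]|\,e^{-(\Re z)^2/2\ell}$. This function is $\Lambda$-periodic and bounded, and it is at least a
constant times the distance from $z$ to $\Lambda$. Since $\eta_\omega=2\Re\omega/\ell$, we also have
$|s_\omega(z)|=e^{(\Re z)^2/2\ell}\|z+\omega\|$.

We claim that each term of eq.(\ref{eq:explicit}) has modulus $2^{-s}e^{I_k(x)/2\ell}$ times a ratio of at most $12k$ factors $\|\cdot\|$, where
\begin{equation}
I_k(x)=k\big((m,m)-h^2+2\delta x\big)+k^2h\delta .
\end{equation}
Here and in the next sentence, $m,h,\delta,x,\omega$ stand for their real parts.
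In the recursion (\ref{eq:rec}), the factor $\rho_j$ contributes $j\big((m,m)-h^2+2\delta\omega\big)$ by eq.(\ref{eq:rho2}),
the factor $K_k$ contributes $2k\delta(x-\omega+\frac{jh}2)$, and these two add up with $I_{k-j}(\omega+\frac{jh}2)$ to $I_k(x)$.
This proves the claim by induction.

Each denominator $\|z\|$ has $z=ih$, or $z=i\delta$, or $2z\equiv ih$, or $2z\equiv2x+ih$ modulo $\Lambda$, with $1\leq i\leq k$.
By the hypotheses, it is at least a fixed negative power of $k+1$. There are $4\cdot5^{k-1}$ terms. Hence
\[
|\psi_k(x;m)|\leq\exp\Big(\frac{\Re h\cdot\Re\delta}{2\ell}\,k^2+O\big(k\log(k+1)\big)\Big),
\]
uniformly for $m$ in a compact set. For $Z_k$, the only denominator which involves $x$ cancels, as in Corollary \ref{cor:Z}.
So the same bound holds, uniformly for $M$ in a compact set. \qed

\midasi{Remark on the range of validity}
If $\Re h\cdot\Re\delta<0$, the pairs $(h,\delta-h)$ and $(h-\delta,\delta)$ satisfy the same inequality.
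So, for almost all such $(h,\delta)$, all three series in eqs.(\ref{eq:van}), (\ref{eq:unity}) converge.
We make no claim of convergence for $\Re h\cdot\Re\delta\geq0$.
Nor do we claim that the sum $\psi$ is meromorphic in $x$: the poles of its coefficients accumulate.

\appendix
\section{The classical limit}

We compare eq.(\ref{eq:heis}) at $h=0$ with \cite{NTY}. That paper uses parameters $\kappa_1,\kappa_2,\xi_1,\ldots,\xi_8$ with
$\kappa_1^2\kappa_2^2=q\prod_i\xi_i$, and the time step $(\kappa_1,\kappa_2,\xi_i)\mapsto(q\kappa_1,q^3\kappa_2,q\xi_i)$.
Write $\bar F,\bar G$ for its functions $F_f,G_g$ after one step, and $\vartheta_p$ for its theta function.
With all shifts carried out, \cite[Theorem 1]{NTY} reads
\begin{equation}\label{eq:nty1}
\frac{F_f(X)\,\bar F(qX)}{F_f(\kappa_1X/\kappa_2)\,\bar F(\kappa_1X/\kappa_2)}
=\prod_{i=1}^8\frac{\vartheta_p(\xi_i/X)}{\vartheta_p(\kappa_2/X\xi_i)}\qquad{\rm for}\quad g=g_*(X),
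\end{equation}
\begin{equation}\label{eq:nty2}
\frac{G_g(X)\,\bar G(qX)}{G_g(q\kappa_2X/\kappa_1)\,\bar G(q^3\kappa_2X/\kappa_1)}
=\prod_{i=1}^8\frac{\vartheta_p(\xi_i/X)}{\vartheta_p(\kappa_1/qX\xi_i)}\qquad{\rm for}\quad \bar f=\bar f_*(qX).
\end{equation}
With $m=m^{(n)}$, put
\[
q=e^\delta,\qquad\xi_i=\kappa_2^{1/2}e^{-m_i},\qquad\kappa_1=\kappa_2e^{2c}.
\]
The constraint on the parameters is then the definition of $c$.
Up to fractional linear transformations, identify $f,g,\bar f,\bar g$ with $f_{n-1},f_n,f_{n+1},f_{n+2}$.
Then $F_f(X)$ is $X^{-1}F\big(f_{n-1},\log(X/\kappa_1^{1/2})\big)$ times a factor independent of $X$, and likewise for
$G_g$, $\bar F$ and $\bar G$. Also $\vartheta_p(e^z)$ is a constant times $e^{z/2}[z]$.

In eq.(\ref{eq:nty1}) put $X=\kappa_2^{1/2}e^{x_n}$. The exponential factors on the two sides are both equal to
$\kappa_1^2/q\kappa_2^2$. What remains is
\[
\frac{F(f_{n-1},x_n-c)\,F(f_{n+1},x_n+\bar c)}{F(f_{n-1},x_n+c)\,F(f_{n+1},x_n-\bar c)}=\frac{P(x_n)}{P(-x_n)},
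\]
which is eq.(\ref{eq:heis}) at $h=0$.
In eq.(\ref{eq:nty2}) put $X=(\kappa_1/q)^{1/2}e^{-x_{n+1}}$, and note that $\xi_i=(\kappa_1/q)^{1/2}\exp m_i^{(n+1)}$.
The exponential factors are both equal to $q^3\kappa_2^2/\kappa_1^2$, and we obtain the same equation with $n$ replaced by $n+1$.

\end{document}
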